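\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Dubinin's problem with free poles on a circle]{Dubinin's problem on non-overlapping domains with free poles on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the origin and $n$ points of the unit circle lie in pairwise disjoint domains. Form the product of the inner radii of these domains, with the radius at the origin raised to the power $\gamma$. In 1994 Dubinin asked for a proof that, when $0<\gamma\le n$, this product is largest for a configuration with $n$-fold symmetry. We prove this in the whole range $0<\gamma\le n$ for every $n\ge625$, and in the range $0<\gamma\le n/2$ for every $n\ge2$. Both proofs move the given points to a more evenly spread set on the circle and keep track of the resulting factors. The first does so in a weighted discriminant, and the second by a conformal slit map. We apply the results to polynomials with real roots and to logarithmic capacity.
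\end{abstract}

\maketitle

\section{The extremal problem and its solution}\label{Main}

The inner radius $r(B,a)$ of a domain $B\subset\overline\C$ at a finite point $a\in B$ is defined in terms of the Green function by
$$\log r(B,a)=\lim_{z\to a}\big(g_B(z,a)+\log|z-a|\big).$$
Throughout, $n\ge2$, $a_0=0$, and $a_1,\dots,a_n$ are distinct points of the unit circle $\T$, numbered counterclockwise and cyclically. The domains $B_k\ni a_k$, $k=0,\dots,n$, are pairwise disjoint and may have any connectivity. We write $r_k=r(B_k,a_k)$. The closed arc $I_k$ from $a_k$ to the next point $a_{k+1}$ is called a \emph{gap}, and its length is denoted by $\theta_k$.

Products of inner radii of disjoint domains have been studied by Lavrentiev \cite{Lav}, Nehari \cite{Neh}, Kolbina \cite{Kol} and many others, as they govern distortion and covering properties of conformal maps. The following problem was posed by Dubinin in \cite{Dub94}, and again in the list of unsolved problems in \cite{Dub14}.

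\begin{problem}\label{prob}
Let $0<\gamma\le n$. Show that $r_0^\gamma r_1\cdots r_n$ attains its maximum, over all points $a_k\in\T$ and all domains $B_k$, at a configuration with $n$-fold symmetry.
\end{problem}

The expected extremal configuration consists of the $n$th roots of unity and the circular domains of the quadratic differential
$$-\frac{(n^2-\gamma)z^n+\gamma}{z^2(z^n-1)^2}\,dz^2 .$$
It is known (see \cite{Dub14,Kov}) to give the value
\begin{equation}\label{M}
M_n(\gamma)=\Big(\frac4n\Big)^n\Big(\frac{4\gamma}{n^2}\Big)^{\gamma/n}\Big(1-\frac{\gamma}{n^2}\Big)^{-n-\gamma/n}\Big(\frac{n-\sqrt\gamma}{n+\sqrt\gamma}\Big)^{2\sqrt\gamma}.
\end{equation}
The restriction $\gamma\le n$ is necessary. If the points crowd into an arc of length $\varepsilon$, then the product can be of order $\varepsilon^{n-\gamma}$.

Dubinin \cite{Dub88} settled the case $\gamma=1$, and his method covers $\gamma\le1$. Kovalev \cite{Kov} treated $n\ge5$ and all $\gamma\le n$ under the additional hypothesis that every $\theta_k$ is at most $2\pi/\sqrt\gamma$. The difficulty thus lies in configurations with a long gap. These were studied in a series of papers by Bakhtin, Denega, Zabolotnii and their collaborators; see, for instance, \cite{BBZ,BD,DZ}. As far as we know, the ranges obtained for unrestricted points and large $n$ all have the form $\gamma\le n^\alpha$ with a fixed $\alpha<1$, and the whole range was known only for $n=2$.

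Our first theorem solves Problem~\ref{prob} for all but finitely many $n$.

\begin{theorem}\label{large}
Let $n\ge625$ and $0<\gamma\le n$. Then
\begin{equation}\label{main}
r(B_0,0)^\gamma\prod_{k=1}^n r(B_k,a_k)\le M_n(\gamma).
\end{equation}
Equality is possible only if the points $a_1,\dots,a_n$ are equally spaced.
\end{theorem}

The second one covers half of the range with no restriction on $n$.

\begin{theorem}\label{half}
The conclusions of Theorem~\ref{large} hold for every $n\ge2$ and $0<\gamma\le n/2$.
\end{theorem}

We do not settle the remaining cases, in which $3\le n\le624$ and $n/2<\gamma\le n$. The number $625$ comes from our estimates and has no further significance.

The approach has a parallel in the work of Dubickas and Pritsker \cite{DP} on polynomials $p$ with real roots. They carry the roots to a circle by the substitution $x=a\tan y$. The discriminant then changes only by one-point factors, which combine into a power of $|p(ai)|$, and what is left is a product of sines to be compared with its value at equally spaced points. We use a similar device, though not their inequality. Our changes of variable depend on the configuration and are chosen to close the long gaps. For Theorem~\ref{half} the change is a conformal map onto a disk with radial slits, and the one-point factors are controlled by the capacity of a subset of $\T$. For Theorem~\ref{large} we first bound the product by a weighted discriminant. We then shorten the long gaps, stretch the rest to fill the circle, and estimate the resulting product of sines.

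Section~\ref{Apps} contains two applications. The slit map is constructed in Section~\ref{Slit}, where it is combined with Dubinin's separating transformation. Weighted discriminants are the subject of Section~\ref{Disc}, and the product of sines is estimated in Section~\ref{Sines}. The proofs of the theorems and their corollaries are given in Section~\ref{Proofs}.

\section{Applications}\label{Apps}

Let $p$ be a monic polynomial of degree $n$ with distinct real roots and discriminant $\Delta$, and let $a>0$. It is shown in \cite{DP} that
$$|p(ai)|^2\ge(2a)^n\big(\Delta/n^n\big)^{1/(n-1)},$$
with equality for the polynomials whose roots are
\begin{equation}\label{tan}
a\tan(\vartheta+k\pi/n),\qquad k=0,\dots,n-1,
\end{equation}
for some real $\vartheta$. The same polynomials are extremal when the discriminant is replaced by a product of inner radii.

\begin{cor}\label{real}
Let $n$ and $\gamma$ be as in Theorem~\ref{large} or Theorem~\ref{half}. Suppose that $ai$ and the roots $\xi_1,\dots,\xi_n$ of $p$ lie in pairwise disjoint domains $D_0,D_1,\dots,D_n$. Then
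$$r(D_0,ai)^\gamma\prod_{k=1}^n r(D_k,\xi_k)\le M_n(\gamma)\,(2a)^{\gamma-n}\,|p(ai)|^2 .$$
Equality holds for suitable domains if and only if the roots have the form \eqref{tan}.
\end{cor}

At the endpoint $\gamma=n$ the problem is invariant under scaling. This leads to a sharp lower bound for logarithmic capacity.

\begin{cor}\label{capcor}
Let $n\ge625$, and let the points $z_1,\dots,z_n$ lie on a circle of any radius or on a line. If a compact set $E\subset\C$ contains pairwise disjoint domains $D_k\ni z_k$, then
$$\capa(E)^n\ge\frac1{M_n(n)}\prod_{k=1}^n r(D_k,z_k),$$
and the constant cannot be improved.
\end{cor}

Thus the geometric mean of the inner radii is at most $(4+o(1))\capa(E)/n$. Some condition on the points is needed, since for a square lattice this mean has order $\capa(E)/\sqrt n$.

\section{A change of variable with radial slits}\label{Slit}

An inner radius is the supremum of the inner radii of smooth subdomains, and all our bounds depend only on the points $a_k$. We therefore assume that the $B_k$ have analytic boundaries and disjoint closures. We set
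$$J_\gamma=\gamma\log r_0+\sum_{k=1}^n\log r_k .$$

We use two classical facts about pairwise disjoint domains of arbitrary connectivity; see \cite{Dub14}. Nehari's inequality \cite{Neh} says that, for finite points $z_k\in D_k$ and real numbers $\delta_k$ with sum zero,
\begin{equation}\label{nehari}
\sum_k\delta_k^2\log r(D_k,z_k)\le-\sum_{j\ne k}\delta_j\delta_k\log|z_j-z_k| .
\end{equation}
For two domains this is Lavrentiev's inequality $r(D_1,z_1)r(D_2,z_2)\le|z_1-z_2|^2$. The inequality of Kolbina \cite{Kol}, in the form given by Dubinin \cite{Dub88}, says that for $0\le\sigma\le2$,
\begin{equation}\label{three}
r(D_0,0)^{\sigma^2}r(D_1,i)\,r(D_2,-i)\le\Phi(\sigma):=\frac{2^{\sigma^2+6}\,\sigma^{\sigma^2}}{(2-\sigma)^{(2-\sigma)^2/2}\,(2+\sigma)^{(2+\sigma)^2/2}} .
\end{equation}
Note that $\Phi(0)=4$ and $\Phi(2)=1/4$, and that \eqref{M} can be written as
\begin{equation}\label{MPhi}
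M_n(\gamma)=(2/n)^n\,\Phi(2\sqrt\gamma/n)^{n/2}.
\end{equation}

Let $K\subset\T$ be a finite union of closed arcs, with equilibrium measure $\mu=\mu_K$. We call $K$ \emph{$\gamma$-adapted} if every gap $I_k$ is of one of the following two types:
\begin{itemize}
\item[$(i)$] $I_k\subset K$ and $\sqrt\gamma\,\mu(I_k)\le1$;
\item[$(ii)$] $K\cap I_k$ consists of two disjoint arcs $A$, one at each end of $I_k$, and each of them satisfies $\sqrt\gamma\,\mu(A)=1/2$.
\end{itemize}
In particular, $\T$ itself is $\gamma$-adapted exactly when $\theta_k\sqrt\gamma\le2\pi$ for all $k$.

\begin{lemma}\label{exist}
If $0<\gamma<n^2/4$, then a $\gamma$-adapted set exists.
\end{lemma}

\begin{proof}
Call $K$ \emph{admissible} if it satisfies the same conditions with $\le1/2$ in place of $=1/2$ in $(ii)$. Let $K_0$ be the union of the arcs of length $\varepsilon$ centered at the points $a_k$. The least energy of a measure that gives mass $m_k$ to the $k$th arc is $\sum m_k^2\log(1/\varepsilon)+O(1)$. Hence the equilibrium mass of each arc tends to $1/n$ as $\varepsilon\to0$. Since $\sqrt\gamma/n<1/2$, we may fix $\varepsilon$ so that $K_0$ is admissible.

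For sets containing $K_0$, the masses in $(i)$ and $(ii)$ depend continuously on the endpoints of the arcs. So there is an admissible set $K\supset K_0$ of maximal length. Suppose that an arc $A$ in $(ii)$ has $\sqrt\gamma\,\mu_K(A)<1/2$. Lengthen it slightly to obtain a set $K'$. The strict inequality persists. None of the other masses increases, because $\mu_K$ is the balayage of $\mu_{K'}$ onto $K$. Thus $K'$ is admissible, which is a contradiction.
\end{proof}

\begin{lemma}\label{slit}
Let $\gamma\ge0$, and let $K$ be a $\gamma$-adapted set of capacity $c$. Put $\alpha_k=2\mu(I_k)$. Then
\begin{equation}\label{slitineq}
J_\gamma\le\sum_{k=1}^n\Big(\log\alpha_k+\frac12\log\Phi(\alpha_k\sqrt\gamma)\Big)+(n-2\gamma)\log c .
\end{equation}
\end{lemma}

\begin{proof}
Consider the classical starlike map associated with $K$ (cf. \cite{Pom}),
$$f(z)=c^2z\exp\Big(-2\int\log(1-\bar\zeta z)\,d\mu(\zeta)\Big),\qquad|z|<1 .$$
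It is univalent because $\operatorname{Re}(zf'/f)>0$. The integral $\int\log|z-\zeta|\,d\mu(\zeta)$ is at least $\log c$, with equality on $K$. Hence $|f|<1$ in the disk and $|f|=1$ on $K$. Along any arc $I\subset\T$ the argument of $f$ increases by $2\pi\mu(I)$. So $f$ maps the unit disk onto the unit disk with one radial slit for each gap of type $(ii)$. By reflection in $K$, it extends to a conformal map from the complement of $\overline{\T\setminus K}$ onto the complement of finitely many radial segments.

Each $a_k$ is interior to $K$ in $\T$. Put $w_k=f(a_k)$. The function $F=f/(1-\bar w_kf)^2$ is univalent in the disk, with $F(0)=0$ and $F'(0)=c^2$. Koebe's growth theorem gives $|F(\rho a_k)|\le c^2\rho/(1-\rho)^2$. Letting $\rho\to1$, we obtain the well-known boundary estimate
\begin{equation}\label{schwarz}
|f'(a_k)|\ge1/c .
\end{equation}

The rays from the origin through the points $w_k$ and through the slits divide the plane into open angles $V$, all contained in the image of $f$. Let $\pi\beta_V$ be the opening of $V$, so that $\sum\beta_V=2$. A gap of type $(i)$ gives one angle, with $\beta_V=\alpha_k$. A gap of type $(ii)$ gives two angles with $\beta_V=1/\sqrt\gamma=\alpha_k/2$, and each of these has just one of the points $w_j$ on its sides.

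We now carry out Dubinin's separating transformation \cite{Dub88} in these angles. Let $u_k$ be the Green function of $B_k$ with pole at $a_k$, extended by zero. The map $f^{-1}$ extends continuously from each $V$ to its closure. Map $V$ onto the right half-plane by a rotation followed by the power $1/\beta_V$. The points $w_k$ on its sides go to $\pm i$. Transplant $u_0/\beta_V$, and each $u_k$ with $w_k\in\partial V$, to this half-plane, and extend them evenly across the imaginary axis. Near its pole $\zeta_0$, each resulting function $v$ equals $\log(\rho/|\zeta-\zeta_0|)+o(1)$, where
$$\rho=(c^2r_0)^{1/\beta_V}\quad\hbox{for }u_0,\qquad\rho=|f'(a_k)|\,r_k/\beta_V\quad\hbox{for }u_k .$$
Let $r_{0,V}$ or $r_{k,V}$ be the inner radius at $\zeta_0$ of the component of $\{v>0\}$ that contains $\zeta_0$. For a fixed $V$, these components are pairwise disjoint.

Let $r$ be one of these radii. Apply Dirichlet's principle to the condenser formed by $\{v\ge T\}$ and the complement of the component. As $T\to\infty$, it gives
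$$\frac1{2\pi}\iint_{v<T}|\nabla v|^2\ge\frac{T^2}{T+\log(r/\rho)+o(1)}=T+\log\frac\rho r+o(1).$$
On the other hand, $\iint_{u_k<T}|\nabla u_k|^2=2\pi T$. The Dirichlet integral is conformally invariant, and reflection doubles it. Summing over all angles for $u_0$, and over the two angles adjacent to $w_k$ for $u_k$, we find that
$$\log(c^2r_0)\le\sum_V\frac{\beta_V^2}2\log r_{0,V},\qquad\log\big(|f'(a_k)|\,r_k\big)\le\frac12\sum_{V:\,w_k\in\partial V}\log(\beta_V\,r_{k,V}).$$
Multiply the first inequality by $\gamma$, add the others, and group the terms on the right by angles.

For a gap of type $(i)$, inequality \eqref{three} with $\sigma=\alpha_k\sqrt\gamma\le2$ bounds the contribution by $\log\alpha_k+\frac12\log\Phi(\alpha_k\sqrt\gamma)$. For a gap of type $(ii)$ we have $\gamma\beta_V^2=1$. By Lavrentiev's inequality, each of its two angles contributes
$$\tfrac12\log(\beta_V\,r_{0,V}\,r_{j,V})\le\tfrac12\log\beta_V ,$$
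where $w_j\in\partial V$. Their sum is at most $\log(\alpha_k/2)=\log\alpha_k+\frac12\log\Phi(2)$, which is the same expression as before. Thus the sum in \eqref{slitineq} bounds $J_\gamma+2\gamma\log c+\sum\log|f'(a_k)|$, and \eqref{schwarz} completes the proof.
\end{proof}

The case $K=\T$ of this lemma is due to Dubinin. For $\gamma=0$ the domain $B_0$ plays no role, and we recover his inequality
\begin{equation}\label{zero}
\prod_{k=1}^n r_k\le\prod_{k=1}^n\frac{2\theta_k}\pi ,
\end{equation}
which holds for any $n\ge2$ points of $\T$. The next lemma is essentially Kovalev's \cite{Kov}.

\begin{lemma}\label{tangent}
Suppose that $0<2\sqrt\gamma/n\le0.9$, $\sum\alpha_k=2$ and $0<\alpha_k\sqrt\gamma\le2$. Then the sum in \eqref{slitineq} is at most $\log M_n(\gamma)$, with equality only if $\alpha_k=2/n$ for all $k$.
\end{lemma}

\begin{proof}
Put $\psi(x)=\log(x^2\Phi(x))$ and $s=2\sqrt\gamma/n$. By \eqref{MPhi}, it suffices to show that $\psi$ lies strictly below its tangent at $s$ on $(0,2]\setminus\{s\}$. We have
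\begin{align*}
\psi'(x)&=2x\log(2x)+\frac2x+(2-x)\log(2-x)-(2+x)\log(2+x),\\
\psi''(x)&=\log\frac{4x^2}{4-x^2}-\frac2{x^2}.
\end{align*}
So $\psi''$ is increasing and $\psi''(1)<0$. Hence $\psi$ is strictly concave on an interval $(0,x_0]$ with $x_0>1$, and convex on $[x_0,2]$. It remains to compare with the tangent at $x=2$, where $\psi(2)=0$. The value $\psi(s)+(2-s)\psi'(s)$ decreases in $s$ on $(0,0.9]$. It is positive at $s=0.9$, since $\psi(0.9)>-0.12$ and $\psi'(0.9)>0.29$.
\end{proof}

\section{Weighted discriminants}\label{Disc}

The exponent $n-2\gamma$ in \eqref{slitineq} has the wrong sign when $\gamma>n/2$. We now derive a bound for $J_n$ that is invariant under scaling. Let $d_k=|a_{k+1}-a_k|$.

\begin{lemma}\label{chord}
For any $n\ge2$ points of $\T$, we have $\prod_{k=1}^n r_k\le(2/\pi)^{n-2}\prod_{k=1}^nd_k$.
\end{lemma}

\begin{proof}
A M\"obius map $L$ satisfies $|L(a)-L(b)|^2=|a-b|^2|L'(a)L'(b)|$. So the ratio $\prod r_k/\prod d_k$ is invariant under automorphisms of the disk, and we may assume that $\theta_n=\pi$. Then all $\theta_k\le\pi$. The function $\log(x/\sin x)$ is convex and vanishes at $0$, whence $\theta_k/d_k\le(\pi/2)^{\theta_k/\pi}$. Therefore $\prod\theta_k\le(\pi/2)^2\prod d_k$, and the claim follows from \eqref{zero}.
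\end{proof}

From now on, $n\ge625$ and $N=\sqrt n$. Given weights $t_1,\dots,t_n$ and cyclically ordered points $z_1,\dots,z_n\in\T$, define
$$W(z)=\sum_{k=1}^nt_k^2\log\Big(\frac\pi2\Big(\frac1{|z_k-z_{k-1}|}+\frac1{|z_{k+1}-z_k|}\Big)\Big)-\sum_{j\ne k}t_jt_k\log|z_j-z_k| .$$
The second sum is the logarithm of a weighted discriminant, and the first supplies its diagonal terms.

\begin{lemma}\label{weighted}
If $0\le t_k\le1$ and $\sum t_k=N$, then
$$J_n\le(n-2)\log\frac2\pi+\sum_{k=1}^n\log d_k+W(a).$$
\end{lemma}

\begin{proof}
Taking $\delta_0=-N$ and $\delta_k=t_k$ in \eqref{nehari}, we get
\begin{equation}\label{far}
n\log r_0+\sum_{k=1}^n t_k^2\log r_k\le-\sum_{j\ne k}t_jt_k\log|a_j-a_k| .
\end{equation}

Next, delete the points with indices in a set $R$, leaving at least two points, and apply Lemma~\ref{chord} to the rest. A chord that replaces $q$ consecutive chords $e_1,\dots,e_q$ has length at most
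$$e_1+\dots+e_q\le e_1\cdots e_q\prod_{i=1}^{q-1}\Big(\frac1{e_i}+\frac1{e_{i+1}}\Big),$$
as one sees by expanding the product. Consequently,
\begin{equation}\label{delete}
\sum_{k\notin R}\log r_k\le(n-2)\log\frac2\pi+\sum_{k=1}^n\log d_k+\sum_{k\in R}\log\Big(\frac\pi2\Big(\frac1{d_{k-1}}+\frac1{d_k}\Big)\Big).
\end{equation}
Place half-open intervals of lengths $t_1^2,\dots,t_n^2$ end to end and reduce them modulo $1$. For $\tau\in\R/\Z$, let $R(\tau)$ consist of those $k$ whose interval contains $\tau$. Since $\sum t_k^2\le N$, we have $|R(\tau)|\le N+1\le n-2$. Each $k$ belongs to $R(\tau)$ for a set of $\tau$ of measure $t_k^2$. Now integrate \eqref{delete} with $R=R(\tau)$ over $\tau$, and add \eqref{far}.
\end{proof}

We choose the weights by truncating the gaps. The sum $\sum\min(\theta_k/\ell,1)$ is continuous in $\ell$. It equals $n$ for small $\ell$ and is at most $N$ for $\ell=2\pi/N$. Fix $\ell\le2\pi/N$ for which it equals $N$, and put
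\begin{equation}\label{weights}
y_k=\min(\theta_k/\ell,1),\qquad x_k=Ny_k,\qquad t_k=\frac{y_{k-1}+y_k}2 .
\end{equation}
Then $\sum y_k=\sum t_k=N$ and $\sum x_k=n$. We call the gap $I_k$ \emph{long} if $y_k=1$, and let $m$ be the number of long gaps. Clearly $m\le N$. If some $\theta_k>2\pi/N$, then $m\ge1$. Finally, let $b_1,\dots,b_n\in\T$ be points whose consecutive gaps have lengths $2\pi y_k/N$.

\begin{lemma}\label{stretch}
If $m\ge1$, then
$$\sum_{k=1}^n\log d_k+W(a)\le n\log\frac{2\pi}n+\sum_{k=1}^n\log x_k+m\log N+W(b).$$
\end{lemma}

\begin{proof}
Put $\lambda=N\ell/(2\pi)\le1$. Each of the two arcs joining $a_j$ and $a_k$ is at least $\lambda$ times as long as the corresponding arc joining $b_j$ and $b_k$. By the concavity of the sine,
\begin{equation}\label{expand}
|a_j-a_k|\ge\lambda|b_j-b_k| .
\end{equation}

Let $\theta'$ be the second largest of the numbers $\theta_k$, counted with multiplicity, and let $Z=\max\{0,\log(\theta'/(\pi\lambda))\}$. Suppose that $Z>0$. Then $\theta'>N\ell/2>\ell$, so the two largest gaps are long. They split the points into two groups. Each group has $t$-weight at least $1$, because it receives $1/2$ from each of these two gaps. So the ordered pairs $(j,k)$ taken from different groups have total weight $\sum t_jt_k\ge2(N-1)\ge N$. For such pairs, \eqref{expand} improves to
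$$|a_j-a_k|\ge2\theta'/\pi=2\lambda e^Z\ge e^Z\lambda|b_j-b_k| .$$
Since $\sum_{j,k}t_jt_k=n$, we conclude that, whether or not $Z$ is positive,
\begin{equation}\label{Wab}
W(a)\le W(b)-n\log\lambda-NZ .
\end{equation}

If $I_k$ is not long, then $d_k\le\ell y_k$. For each long gap except the largest, $d_k\le\theta'\le N\ell e^Z/2$. The chord of the largest gap does not exceed the total length of the other gaps, which is at most $N\ell+(m-1)\theta'\le(m+1)N\ell e^Z/2$. Using $m+1\le2^m$ and $m\le N$, we obtain
$$\sum\log d_k\le\sum\log(\ell y_k)+m\log N+NZ .$$
As $\ell y_k=2\pi\lambda x_k/n$, adding \eqref{Wab} proves the lemma.
\end{proof}

\section{A product of sines}\label{Sines}

It remains to estimate $W(b)$. For the points $b_k$, the weights $t_k$ are exactly those of the trapezoidal rule. For $x>0$, set
$$\varphi(x)=x-1-\log x\ge0,\qquad H(x)=\begin{cases}x/5,&x\le5,\\1+\log(x/5),&x\ge5.\end{cases}$$
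Let $\varphi_-(x)$ equal $\varphi(x)$ for $x<1$ and $0$ for $x\ge1$, and let $\varphi_+=\varphi-\varphi_-$. We also need the function
$$\kappa(\rho)=\int_0^1\frac{\rho^2u(1-u)}{(1+\rho u)^2}\,du=\Big(1+\frac2\rho\Big)\log(1+\rho)-2,\qquad\rho>0 .$$

\begin{lemma}\label{elem}
For all $x,x'>0$, we have
$$\log(x/x')\le\log x+1+\varphi_-(x')\qquad\hbox{and}\qquad\kappa(x/x')\le H(x)+\varphi_-(x').$$
\end{lemma}

\begin{proof}
The first inequality is immediate. For the second, we start with
\begin{equation}\label{kappa}
\kappa(\rho)\le\log(1+\rho/5).
\end{equation}
Both sides tend to $0$ as $\rho\to0$. The inequality between their derivatives is equivalent to
$$\log(1+\rho)\ge\frac{\rho(3\rho+5)}{(1+\rho)(5+\rho)} .$$
Here again both sides vanish at $0$, and a second differentiation reduces the claim to $\rho(\rho^2-2\rho+5)\ge0$. This proves \eqref{kappa}.

By monotonicity of the right-hand side of \eqref{kappa}, it now suffices to consider $x'\le1$ and to bound
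$$\log\Big(1+\frac x{5x'}\Big)-\varphi(x')=\log\Big(x'+\frac x5\Big)-x'+1 .$$
This is always at most $x/5$. For $x\ge5$ it is also at most $1+\log(x/5)$, because then $\log(x'+x/5)\le\log(x/5)+x'$.
\end{proof}

\begin{lemma}\label{sines}
With the notation \eqref{weights}, we have
$$W(b)\le\sum_{k=1}^n\big(\varphi_-(x_k)+\Xi(x_k)\big),\qquad\hbox{where}\quad\Xi(x)=\frac{x^2}{2n}(\log x+1.2)+\frac{xH(x)}{2N}.$$
\end{lemma}

\begin{proof}
Extend $y_k$ and $t_k$ periodically to $k\in\Z$, and choose real numbers $P_k$ with $P_{k+1}-P_k=y_k$. Then $P_{k+n}=P_k+N$ and $\log|b_j-b_k|=h(P_k-P_j)$, where $h(u)=\log|2\sin(\pi u/N)|$. This function satisfies
$$\int_0^Nh(u)\,du=0,\qquad-h''(u)=\sum_{\nu\in\Z}\frac1{(u+\nu N)^2}.$$

Fix $j$. The sum of $t_kh(P_k-P_j)$ over $j<k<j+n$ is the trapezoidal sum for $\int_{P_j}^{P_j+N}h(u-P_j)\,du$, with the two infinite terms omitted. On each interval of the partition we use the identity
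$$\int_p^qF(u)\,du-\frac{q-p}2\big(F(p)+F(q)\big)=-\frac12\int_p^q(u-p)(q-u)F''(u)\,du .$$
On the two end intervals we first subtract the singular part $\log(2\pi v/N)$, where $v$ is the distance to the singular endpoint, and integrate it directly. An end interval of length $y$ then gives the extra term $\frac y2\log(2\pi y/N)-y$ in the integral minus the sum. Multiplying by $t_j$ and summing over $j$, we obtain
\begin{equation}\label{trap}
-\sum_{j\ne k}t_jt_k\log|b_j-b_k|=\sum_{j=1}^nt_j\Big(\frac{y_{j-1}}2\log\frac{2\pi y_{j-1}}N+\frac{y_j}2\log\frac{2\pi y_j}N-2t_j\Big)+\sum_{k=1}^nE_k,
\end{equation}
where
$$E_k=\frac12\int_{P_k}^{P_{k+1}}(u-P_k)(P_{k+1}-u)\sum_{j\in\Z\setminus\{k,k+1\}}\frac{t_j}{(u-P_j)^2}\,du .$$

To bound $E_k$, consider the indices $j<k$ and put $v=u-P_k$. The total weight of the points $P_j$ with $0<P_k-P_j\le D$ is zero for $D<y_{k-1}$. It is always at most $D+1/2$, since every $y_j\le1$. Hence
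$$\sum_{j<k}\frac{t_j}{(u-P_j)^2}\le\frac1v+\frac1{2(v+y_{k-1})^2}.$$
The indices $j>k+1$ are treated symmetrically. Integration gives
\begin{equation}\label{Ek}
E_k\le\sum_\pm\Big(\frac{y_k^2}4+\frac{y_k}4\,\kappa\Big(\frac{y_k}{y_{k\pm1}}\Big)\Big).
\end{equation}

Since $N\ge25$, we have $|b_{k+1}-b_k|=2\sin(\pi y_k/N)\ge2\pi y_k/(1.003N)$. Write $y=y_{j-1}$, $y'=y_j$ and $t=t_j$. The $j$th diagonal term of $W(b)$ and the $j$th term of the first sum on the right of \eqref{trap} add up to at most
\begin{equation}\label{diag}
\frac{ty}2\log\frac t{y'}+\frac{ty'}2\log\frac ty+t^2\big(\log(1.003\pi)-2\big).
\end{equation}
The convexity of $\rho\log\rho$ gives $(1+\rho)\log\frac{1+\rho}2\le\rho\log\rho$. With $\rho=y/y'$, this shows that the first term of \eqref{diag} is at most $\frac14y^2\log(y/y')$. The second is bounded in the same way. The last term is at most $-0.8t^2\le-0.2(y^2+y'^2)$. Together with \eqref{Ek}, this yields
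$$W(b)\le\sum_{k=1}^n\sum_\pm\Big(\frac{y_k^2}4\Big(\log\frac{x_k}{x_{k\pm1}}+0.2\Big)+\frac{y_k}4\,\kappa\Big(\frac{x_k}{x_{k\pm1}}\Big)\Big).$$
Now apply Lemma~\ref{elem}. The term $\varphi_-(x_k)$ occurs with total coefficient $\sum_\pm(y_{k\pm1}^2+y_{k\pm1})/4\le1$, and the remaining terms add up to $\sum\Xi(x_k)$.
\end{proof}

\section{Proofs}\label{Proofs}

\subsection{Proofs for Section \ref{Main}}

\begin{proof}[Proof of Theorem~\ref{half}]
Let $n=2$. By \eqref{three}, a M\"obius transformation and \eqref{MPhi},
$$r_0^\gamma r_1r_2\le\Phi(\sqrt\gamma)\,(|a_1-a_2|/2)^{2-\gamma}\le M_2(\gamma)$$
for all $\gamma\le2$. For $\gamma<2$, equality requires $a_2=-a_1$.

Now let $n\ge3$. Then $\gamma\le n/2<n^2/4$, so Lemma~\ref{exist} provides a $\gamma$-adapted set $K$. Its capacity satisfies $c\le1$, and hence the last term of \eqref{slitineq} is nonpositive. Since $2\sqrt\gamma/n\le\sqrt{2/3}<0.9$, Lemma~\ref{tangent} gives \eqref{main}. In the case of equality, $\alpha_k\sqrt\gamma=2\sqrt\gamma/n<2$ for all $k$, so there is no gap of type $(ii)$. Then $K=\T$ and $\theta_k=\pi\alpha_k=2\pi/n$.
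\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
If $\theta_k\le2\pi/N$ for all $k$, then $\T$ is $\gamma$-adapted and $c=1$. The result follows from Lemmas~\ref{slit} and~\ref{tangent}, as in \cite{Kov}. So assume that some $\theta_k>2\pi/N$. We show that \eqref{main} is then strict.

We first bound $M_n(\gamma)$ from below. For $0\le q<1$, two differentiations show that
$$(1-q)^2\log(1-q)+(1+q)^2\log(1+q)\le3q^2 .$$
Taking $q=\sqrt\gamma/n$ in \eqref{M}, we get
$$\log M_n(\gamma)-n\log\frac4n\ge\frac\gamma n\Big(\log\frac{4\gamma}{n^2}-3\Big)\ge\log\frac4n-3>-2\log N-1.62,$$
because the second expression decreases in $\gamma$ on $(0,n]$. Since $J_\gamma$ is a convex combination of $J_0$ and $J_n$, it suffices to prove that
\begin{equation}\label{goal}
\max(J_0,J_n)\le n\log\frac4n-2\log N-1.62 .
\end{equation}

By \eqref{zero} and $\sum\theta_k=2\pi$,
$$J_0\le n\log\frac4n-\sum_{k=1}^n\varphi\Big(\frac{n\theta_k}{2\pi}\Big)\le n\log\frac4n-\varphi(N).$$
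This is enough, as $\varphi(N)>2\log N+1.62$ for $N\ge25$.

For $J_n$, note that $m\ge1$, and that $\sum\log x_k=-\sum\varphi(x_k)$ because $\sum x_k=n$. Lemmas~\ref{weighted}, \ref{stretch} and~\ref{sines} therefore give
\begin{equation}\label{almost}
J_n-n\log\frac4n\le2\log\frac\pi2+m\log N+\sum_{k=1}^n\big(\Xi(x_k)-\varphi_+(x_k)\big).
\end{equation}
We split the last sum into three parts.

If $x\le3/2$, then $\Xi(x)\le x(1.21/n+0.15/N)$. Hence the terms with $x_k\le3/2$ contribute at most $1.21+0.15N$.

The terms with $3/2<x_k<N$ are negative. Indeed, both $\Xi(x)/x$ and $\varphi(x)/x$ increase for $x\ge1$, and $\Xi(N)\le\log N+0.3$. For $N\ge25$ we have
$$\frac{\Xi(5)}5<0.04<\frac{\varphi(3/2)}{3/2}\qquad\hbox{and}\qquad\frac{\Xi(N)}N<0.15<\frac{\varphi(5)}5,$$
which settles the intervals $[3/2,5]$ and $[5,N]$, respectively.

Each of the $m$ long gaps has $x_k=N$. Together with its share of the term $m\log N$, it contributes
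$$\log N+\Xi(N)-\varphi(N)\le3\log N+1.3-N<0 .$$

Since $m\ge1$ and $2\log(\pi/2)<0.91$, it follows from \eqref{almost} that
$$J_n-n\log\frac4n\le3\log N+3.42-0.85N .$$
So \eqref{goal} holds provided that $0.85N-5\log N\ge5.04$. The left-hand side exceeds $5.15$ at $N=25$ and increases for $N\ge25$. The theorem is proved.
\end{proof}

\subsection{Proofs for Section \ref{Apps}}

\begin{proof}[Proof of Corollary~\ref{real}]
The map $L(z)=(z-ai)/(z+ai)$ sends $ai$ to $0$ and $a\tan y$ to $-e^{2iy}$. Moreover, $|L'(ai)|=1/(2a)$ and $|L'(\xi_k)|=2a/(\xi_k^2+a^2)$. Since $\prod(\xi_k^2+a^2)=|p(ai)|^2$, the claim is \eqref{main} for the domains $L(D_k)$. The points $L(\xi_k)$ are equally spaced exactly when the roots have the form \eqref{tan}. In that case the symmetric configuration of Section~\ref{Main} gives equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{capcor}]
Suppose first that the points lie on a circle. The inequality is invariant under similarities, so we may take this circle to be $\T$. Let $D_0$ be the component of $\overline\C\setminus E$ containing $\infty$. The inversion $z\mapsto1/z$ preserves each $r(D_k,z_k)$, and it maps $D_0$ onto a domain with inner radius $1/\capa(E)$ at the origin. Now apply Theorem~\ref{large} with $\gamma=n$. Inverting the symmetric configuration shows that the constant is sharp.

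Collinear points are limits of points on circles of growing radius, and $r(D_k,z)$ is continuous in $z$. The inequality for a line follows by passing to the limit with the domains fixed.
\end{proof}

\end{document}
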